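\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{amssymb}

\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Weak identities of symmetric matrices]
{Weak identities of symmetric matrices\\
of order two: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Drensky, in characteristic zero every weak identity of the symmetric $2\times 2$ matrices
follows from the standard identity $S_4$ and the metabelian identity.
We give a short self-contained proof which uses no representation theory.
It provides a linear basis of the relatively free algebra
and works over every infinite field of characteristic different from $2$ and $3$.
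\end{abstract}

\maketitle

For a field $K$ we write $K_2$ for the $2\times 2$ matrix algebra and $H(K_2)$ for its Jordan subalgebra of symmetric matrices.
Answering a question of A.M. Slinko \cite[Problem 2.96]{DN}, V.S. Drensky \cite{D1} proved the following result.

\medskip
\noindent{\bf Theorem.}
{\it Over a field $K$ of characteristic $0$, the weak T-ideal of the pair $(K_2,H(K_2))$ is generated by the standard identity
\begin{equation}\label{standard}
S_4(x_1,x_2,x_3,x_4)=0
\end{equation}
together with the metabelian identity
\begin{equation}\label{metabelian}
[[x_1,x_2],[x_3,x_4]]=0.
\end{equation}
}

The proof in \cite{D1} is the only one known to us; see \cite[Section 4]{D2} for a survey of the subject.
It reduces the problem to two variables by means of weak Capelli identities and then compares Hilbert series.
It relies on the theorem of P.M. Cohn on symmetric elements, on decompositions of the modules of proper polynomials of degree $4$, $5$ and $6$,
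and on an earlier computation of the module structure of the relatively free pair.
The identities of $K_2$ with the transpose involution are also known \cite{L, CK},
but there one may substitute arbitrary symmetric and skew elements, whereas here only Jordan elements are allowed.

The purpose of this note is to prove the theorem without any of these results.
We read (\ref{standard}) and (\ref{metabelian}) as saying that commutators behave like the $2\times 2$ minors of a matrix with two rows:
they commute and satisfy the Pl\"ucker relation. Three short lemmas show that,
modulo the next power of the commutator ideal, this remains true when monomials stand between the commutators,
and that a monomial may be moved across two commutators. This gives a spanning set indexed by tableaux,
whose elements have distinct leading monomials on generic symmetric matrices.

The identities (\ref{anti}) and (\ref{inserted}) below occur in \cite[proofs of Propositions 7 and 4]{D1},
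where they are obtained from representations of $\mathrm{Sym}(5)$; we derive them directly.
The substitution of a square with which we start is also taken from \cite{D1}.
Straightening products of minors and separating them by leading monomials is classical, see \cite[Chapter 3]{S},
and tableau methods of invariant theory have been applied to the identities of $K_2$ before, e.g. by P. Koshlukov \cite{Ko}.

\section{Preliminaries}\label{Section 1}

Let $K$ have characteristic $0$ and let $A$ be the free unitary associative $K$-algebra on $x_1,x_2,\ldots$.
We put $a\circ b=ab+ba$ and $[a,b]=ab-ba$.
The free special Jordan algebra $SJ$ is the smallest subspace of $A$ which contains $1,x_1,x_2,\ldots$ and is closed under $\circ$.
The weak identities of $(K_2,H(K_2))$ are the elements of $A$ vanishing on all symmetric matrices; they form an ideal $T(K_2,H(K_2))$.
Let $T$ be the weak T-ideal generated by (\ref{standard}) and (\ref{metabelian}),
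i.e. the ideal of $A$ generated by the values of their left hand sides on $SJ$.
The theorem asserts that $T=T(K_2,H(K_2))$.

We put $F=A/T$. This algebra is graded by degree, because the two identities are multilinear and $SJ$ is spanned by homogeneous elements.
Let $J$ be the image of $SJ$ in $F$ and let $C$ be the span of all $[y,z]$, $y,z\in J$.
The symbol $\cyc$ denotes the sum over the three cyclic permutations of the indices $1,2,3$. Since
\begin{equation}\label{expansion}
S_4(x_1,x_2,x_3,x_4)=\cyc[x_1,x_2]\circ[x_3,x_4],
\end{equation}
the defining relations of $F$ take the form
\begin{equation}\label{commute}
cc'=c'c,\quad c,c'\in C,
\end{equation}
\begin{equation}\label{Plucker}
\cyc[y_1,y_2][y_3,y_4]=0,\quad y_1,\ldots,y_4\in J.
\end{equation}

Let $\xi_i,\eta_i,\zeta_i$ be commuting indeterminates and let
\[
X_i=\begin{pmatrix}\xi_i&\zeta_i\\ \zeta_i&\eta_i\end{pmatrix},\quad
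E=\begin{pmatrix}0&1\\ -1&0\end{pmatrix}.
\]
As $K$ is infinite, $T(K_2,H(K_2))$ is the kernel of the homomorphism $x_i\mapsto X_i$. We have
\begin{equation}\label{minor}
[X_i,X_j]=\Delta_{ij}E,\quad \Delta_{ij}=(\xi_i-\eta_i)\zeta_j-(\xi_j-\eta_j)\zeta_i.
\end{equation}
These commutators commute, and the minors $\Delta_{ij}$ satisfy $\cyc\Delta_{12}\Delta_{34}=0$.
In view of (\ref{expansion}), both (\ref{standard}) and (\ref{metabelian}) are weak identities.
Elements of $SJ$ take symmetric values on symmetric matrices, so $T\subseteq T(K_2,H(K_2))$. Thus there is a homomorphism
\[
\varphi:F\to M_2(K[\xi_i,\eta_i,\zeta_i\mid i\geq 1]),\quad \varphi(x_i)=X_i,
\]
and we have to show that it is injective.

\section{Weak identities of degree five and six}\label{Section 2}

\begin{lemma}\label{Lemma 1}
If $c,c'\in C$ and $y\in J$, then $cc'$ is central in $F$ and $cyc'=c'yc$.
\end{lemma}

\begin{proof}
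For $z\in J$, two applications of (\ref{commute}) give
\[
[c,y]\circ[y,z]=[c,y\circ[y,z]]=[c,[y^2,z]]=0.
\]
Hence the multilinear function $[[y_1,y_2],y_3]\circ[y_4,y_5]$ on $J$ is alternating in $y_3,y_4,y_5$, as well as in $y_1,y_2$.
Fix $y_1,\ldots,y_5\in J$. For a permutation $(i,j,k,l,m)$ of $(1,\ldots,5)$ the element
\[
g_{ij}=\mathrm{sign}(i,j,k,l,m)\,[[y_i,y_j],y_k]\circ[y_l,y_m]
\]
therefore depends only on the set $\{i,j\}$. By the Jacobi identity,
\[
g_{ij}+g_{jk}+g_{ki}=0
\]
for any three distinct indices. Adding these relations for $\{1,2,4\}$ and $\{1,2,5\}$
and subtracting those for $\{1,4,5\}$ and $\{2,4,5\}$, we find $2g_{12}=2g_{45}$.
In the same way $g_{23}$ and $g_{31}$ are equal to $g_{45}$, and the relation for $\{1,2,3\}$ becomes $3g_{12}=0$. We have proved that
\begin{equation}\label{anti}
[c,y]\circ c'=0.
\end{equation}
By (\ref{commute}), the left hand side is $[cc',y]+(cyc'-c'yc)$.
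The first summand is symmetric in $c,c'$ and the second is skew-symmetric, so both vanish.
Since $J$ generates $F$, the element $cc'$ is central.
\end{proof}

\begin{lemma}\label{Lemma 2}
If $y,y_1,\ldots,y_4\in J$, then
\begin{equation}\label{inserted}
\cyc[y_1,y_2]\,y\,[y_3,y_4]=0.
\end{equation}
\end{lemma}

\begin{proof}
The linear map $D(a)=\cyc[y_1,y_2][y_3,a]$, $a\in F$, vanishes on $J$ by (\ref{Plucker}).
It also vanishes on $C$. Indeed, Lemma \ref{Lemma 1} gives $c'[z,c]=c[z,c']$ for $c,c'\in C$, $z\in J$, whence
\[
D(c)=c\cyc[y_3,[y_1,y_2]]=0.
\]
Now $2yy_4=y\circ y_4+[y,y_4]\in J+C$, and the left hand side of (\ref{inserted}) is equal to $D(yy_4)-D(y)y_4=0$.
\end{proof}

\begin{lemma}\label{Lemma 3}
If $c,c'\in C$ and $y\in J$, then $ycc'+cyc'$ is central in $F$.
\end{lemma}

\begin{proof}
We may take $c=[y_1,y_2]$ and $c'=[y_3,y_4]$ with $y_i\in J$. Let $Z$ be the centre of $F$ and let $h(y,y_1,\ldots,y_4)$ be the class of
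$ycc'+cyc'=(y\circ c)c'$ in the vector space $F/Z$. By Lemma \ref{Lemma 1}, $h$ is symmetric in $c,c'$, and it vanishes for $y=y_1$ because
\[
(y_1\circ[y_1,y_2])c'=[y_1^2,y_2]c'\in Z.
\]
By symmetry it vanishes whenever $y$ is one of $y_1,\ldots,y_4$.
So the multilinear function $h$ changes sign when $y$ is interchanged with any $y_i$, and hence is alternating in all five arguments.
Therefore $3h=\cyc h$, and this sum is zero by (\ref{Plucker}) and (\ref{inserted}).
\end{proof}

Put $c_{ij}=[x_i,x_j]$. Let $I$ be the ideal of $F$ generated by all $c_{ij}$, so that $F/I$ is commutative.

\begin{corollary}\label{Corollary 4}
For $c,c'\in C$, arbitrary $u,v\in F$ and all indices $i,j,k,l$, the following congruences hold modulo $I^3$:
\begin{align}
cvc'&\equiv c'vc,\label{swap}\\
c_{ij}vc_{kl}&\equiv c_{il}vc_{kj}-c_{ik}vc_{lj},\label{exchange}\\
cvc'u&\equiv ucvc'.\label{jump}
\end{align}
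\end{corollary}

\begin{proof}
Since $ab\equiv\frac{1}{2}\,a\circ b\pmod I$ for all $a,b\in F$, every monomial is congruent modulo $I$ to an element of $J$, i.e. $F=J+I$.
For $v\in I$ all the terms lie in $I^3$, so let $v\in J$.
Then (\ref{swap}) is Lemma \ref{Lemma 1}, and (\ref{exchange}) follows from (\ref{swap}) and from
Lemma \ref{Lemma 2} with $(y_1,y_2,y_3,y_4)=(x_i,x_k,x_l,x_j)$.
Finally, Lemmas \ref{Lemma 3} and \ref{Lemma 1} give
\[
[cvc',u]=-[vcc',u]=-[v,u]cc'\in I^3.\qedhere
\]
\end{proof}

\section{A basis of the relatively free algebra}\label{Section 3}

A monomial in the $x_i$ is {\it ordered} if its indices do not decrease; this includes the monomial $1$. Consider the products
\begin{equation}\label{word}
w=u\,c_{i_1j_1}\,v\,c_{i_2j_2}\cdots c_{i_pj_p},\quad i_s<j_s,
\end{equation}
where $u$ and $v=x_{k_1}\cdots x_{k_q}$ are ordered monomials. For $p=0$ we agree that $v=1$ and $w=u$.
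We call $w$ {\it normal} if
\begin{equation}\label{normal}
i_1\leq\cdots\leq i_p\leq k_1\leq\cdots\leq k_q,\quad j_1\leq\cdots\leq j_p.
\end{equation}

\begin{proposition}\label{Proposition 5}
The normal products span $F$.
\end{proposition}

\begin{proof}
The normal products are homogeneous and $I^p$ has no components of degree less than $2p$.
So it is enough to show that those with $p$ commutators span $I^p$ modulo $I^{p+1}$, where $I^0=F$.
This is clear for $p=0$. Let $p\geq 1$; we compute modulo $I^{p+1}$.

The ideal $I^p$ is spanned by the elements $u_0c_1u_1\cdots c_pu_p$,
where the $u_s$ are monomials and each $c_s$ is some $c_{ij}$, $i<j$.
For $s=p,p-1,\ldots,2$ in turn we use (\ref{jump}) to move $u_s$ to the left of $c_{s-1}$, where it joins $u_{s-2}$.
The letters of each of the two remaining monomials may be permuted, since the error contains one more commutator.
Hence the products (\ref{word}) span $I^p$ modulo $I^{p+1}$.
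By (\ref{swap}), the commutators in (\ref{word}) may be permuted arbitrarily among their $p$ places.
In particular, (\ref{exchange}) applies to any two of them.

We use induction on the tuple $(i_1,j_1,\ldots,i_p,j_p,q)$ in the lexicographic order, which is a well-ordering.
If $w$ is not normal, then one of three cases occurs.

(i) For some $s$ the pair $(i_s,j_s)$ is lexicographically greater than $(i_{s+1},j_{s+1})$.
Interchanging the two commutators lowers the tuple.

(ii) For some $s$ the pairs $(i_s,j_s)=(i,j)$ and $(i_{s+1},j_{s+1})=(k,l)$ satisfy $i<k<l<j$.
By (\ref{exchange}), $w$ is the difference of two products in which these pairs are replaced by $(i,l),(k,j)$ and by $(i,k),(l,j)$.
Both have lower tuples.

(iii) We have $q>0$, and $k=k_1$ and $(i,j)=(i_p,j_p)$ satisfy $k<i<j$.
We interchange $c_{ij}$ with the first commutator, so that it stands immediately before $x_k$, and apply the Jacobi identity in the form
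\[
c_{ij}x_k=x_kc_{ij}+(c_{kj}x_i-x_ic_{kj})-(c_{ki}x_j-x_jc_{ki}).
\]
In each of the five resulting products we interchange the first and the last commutator again and order the two monomials.
The first product has the same pairs as $w$ and a smaller $q$.
In the other four the first $p-1$ pairs are unchanged and $i_p$ has dropped to $k$.

In every case $w$ is a linear combination of products (\ref{word}) with lower tuples, as required.
\end{proof}

\begin{proposition}\label{Proposition 6}
The images under $\varphi$ of the normal products are linearly independent over $K$.
\end{proposition}

\begin{proof}
It suffices to consider the products in $x_1,\ldots,x_m$ for a fixed $m$.
By the {\it leading monomial} of a nonzero polynomial in the $\xi_i,\eta_i,\zeta_i$ we mean,
among its monomials of least total degree in the $\zeta_i$, the greatest one in the lexicographic order with
\[
\eta_1>\cdots>\eta_m>\xi_1>\cdots>\xi_m>\zeta_1>\cdots>\zeta_m.
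\]
Leading monomials are multiplicative, and that of $\Delta_{ij}$, $i<j$, is $\eta_i\zeta_j$.

Let $w$ be the normal product (\ref{word}) and let $\rho(w)$ be the sum of the two entries in the first row of $\varphi(w)$.
If $p\geq 1$, then by (\ref{minor}) the component of $\varphi(w)$ of least degree in the $\zeta_i$ is
\[
\Delta_{i_1j_1}\cdots\Delta_{i_pj_p}
\begin{pmatrix}u(\xi)&0\\ 0&u(\eta)\end{pmatrix}E
\begin{pmatrix}v(\xi)&0\\ 0&v(\eta)\end{pmatrix}E^{p-1}.
\]
The only nonzero entry in its first row is $\pm u(\xi)v(\eta)\Delta_{i_1j_1}\cdots\Delta_{i_pj_p}$.
Hence the leading monomial of $\rho(w)$ is
\[
u(\xi)\cdot\eta_{i_1}\cdots\eta_{i_p}\eta_{k_1}\cdots\eta_{k_q}\cdot\zeta_{j_1}\cdots\zeta_{j_p},
\]
and this is also true for $p=0$. By (\ref{normal}), this monomial determines $w$:
its $\xi$-part gives $u$, its $\zeta$-part gives $p$ and $j_1,\ldots,j_p$,
and then its $\eta$-part gives $i_1,\ldots,i_p,k_1,\ldots,k_q$.
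The polynomials $\rho(w)$ thus have distinct leading monomials. So they are linearly independent, and so are the matrices $\varphi(w)$.
\end{proof}

By Propositions \ref{Proposition 5} and \ref{Proposition 6}, the normal products form a basis of $F$ and $\varphi$ is injective.
Hence $T=T(K_2,H(K_2))$, and the theorem is proved.

\begin{remark}
The hypothesis on $K$ was used only to divide by $2$ and $3$ and to know that $K$ is infinite.
Therefore the theorem and the basis of normal products are valid over every infinite field of characteristic different from $2$ and $3$.
\end{remark}

\end{document}
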